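# Infinite energy in finite time for the Navier–Stokes equations with do-nothing outflow conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been an open problem, even in two dimensions, whether the Navier–Stokes equations with no-slip walls and the do-nothing outflow condition have global weak solutions. We show that in general they do not. In every straight pipe, in dimension two or three, a fluid starting from rest can reach infinite kinetic energy in finite time under a force that is smooth in time with values in every $L^q$, $q<\infty$. The force can be taken $C^\infty$ if a $C^\infty$ boundary traction is allowed. In three dimensions the energy can blow up in every domain with a flat piece of outlet, under a force that is arbitrarily small in $L^1_tL^2_x$. Finally, the steady problem in a straight pipe is solvable for an open dense set of forces, and a generic force admits infinitely many solutions.

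## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain with outer normal $n$. Its boundary consists of a relatively open artificial part $\Gamma$ and a wall $\Sigma=\partial\Omega\setminus\Gamma$. For $\nu>0$ consider

$$\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_\Sigma=0,\qquad u|_{t=0}=0, \tag{1}$$

$$\nu\partial_nu-pn=h\quad\text{on }\Gamma. \tag{2}$$

With $h=0$, (2) is the *do-nothing condition*, a standard outflow condition in computations. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$. For $h=0$,

$$\frac12\frac{d}{dt}\|u\|^2+\nu\|\nabla u\|^2=(f,u)-\frac12\int_\Gamma|u|^2\,u\cdot n .$$

The last term has the wrong sign where fluid enters. The question is whether this only defeats the energy method or really destroys global solvability.

### Previous results

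Heywood, Rannacher and Turek [10] began the analysis of (1)–(2). Solutions are known to exist for short times or small data [9, 10, 12], and near a given solution [1]. Beneš and Kučera [1] state global existence of weak solutions as an open problem. Their setting is a planar no-slip channel with flat open ends and $f\in L^2_tL^2_x$.

For the steady problem, small data give a unique small solution. Existence for large data, and uniqueness among all weak solutions for small data, are open; see Galdi and Rannacher in [9, pp. 180, 294] and the discussion in [13].

Large-data existence is known after modifying the problem, by a nonlinear backflow term [4, 5, 7] or by a constraint on the backflow [11]. For the other natural outflow conditions [3], and for the dynamic conditions of Bothe, Kashiwabara and Köhne [2], the theory for large data is local in time.

The strongest negative results I know are due to Lanzendörfer and Hron [13]. They found explicit blow-up and nonuniqueness for radial flow between two concentric circular open boundaries. That flow is incompatible with no-slip walls. With no-slip walls their evidence is numerical and concerns diverging or branching channels. The forced three-dimensional singularities of [14, 15] have bounded energy and do not decide these questions.

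### New results

Write points as $(x,y)\in\mathbb R^{d-1}\times\mathbb R$. A *straight pipe* is $\Omega=D\times(0,L)$ with $\Gamma=D\times\{0,L\}$. Here $D$ is a bounded interval or a smooth bounded planar domain.

**Theorem 1.** *Let $\Omega$ be a straight pipe, $d\in\{2,3\}$, and $\nu,T>0$. There are data $f,h$ and a solution $(u,p)\in C^\infty(\overline\Omega\times[0,T))$ of (1)–(2) such that*

$$\|u(t)\|\ge \exp\big(\tfrac12(T-t)^{-1/2}\big)\quad\text{for $t$ near $T$.}$$

*The data can be chosen in either of the following ways:*

*(a) $f\in C^\infty(\overline\Omega\times[0,\infty))$, and $h\in C_c^\infty(\Gamma\times(0,\infty))$ is tangential;*

*(b) $h=0$, and $f\in C^\infty([0,\infty);L^q(\Omega))$ for every $q<\infty$.*

*In both cases $u$ vanishes in a fixed neighbourhood of the wall, and its net flux through each end is zero at all times.*

The same flow therefore satisfies Navier slip conditions on the wall, and prescribing the net flux does not prevent the blow-up. The proof works in any domain containing a right cylinder whose two bases lie in $\Gamma$, such as a T-junction.

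Let $\mathcal V=\{\phi\in H^1(\Omega)^d:\operatorname{div}\phi=0,\ \phi|_\Sigma=0\}$. A *weak solution* on $(0,T)$ with $h=0$ is a field $u\in L^\infty(0,T;L^2)\cap L^2(0,T;\mathcal V)$ such that, for all $\phi\in\mathcal V$,

$$\frac d{dt}(u,\phi)+\nu(\nabla u,\nabla\phi)+(u\cdot\nabla u,\phi)=(f,\phi),\qquad (u,\phi)|_{t=0}=0 .$$

**Corollary.** *For $d=2$ and the force in Theorem 1(b), the do-nothing problem has no weak solution on $(0,T)$. For $d=3$ it has none in the Serrin class $L^8(0,T;L^4)$.*

In three dimensions the energy can blow up without any special geometry. Put $S=\nu(\nabla u+\nabla u^{\mathsf T})-pI$.

**Theorem 2.** *Let $d=3$, and suppose that $\Omega$ coincides with a half-space near some point of $\Gamma$. Impose on $\Gamma$ any one of the conditions*

$$\text{(i) }\ \nu\partial_nu-pn=0,\qquad \text{(ii) }\ Sn=0,\qquad \text{(iii) }\ u\times n=0,\ \ Sn\cdot n=0 .$$

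*For all $\nu,T,\varepsilon>0$ there are a force $f$ and a solution $(u,p)\in C^\infty(\overline\Omega\times[0,T))$ of (1) with this boundary condition such that*

$$\int_0^T\|f(t)\|\,dt<\varepsilon,\qquad \lim_{t\uparrow T}\|u(t)\|=\infty .$$

With no-slip on the whole boundary, the same force would give $\|u(t)\|<\varepsilon$.

A *steady solution* is a field $u\in\mathcal V$ with $\nu(\nabla u,\nabla\phi)+(u\cdot\nabla u,\phi)=(f,\phi)$ for all $\phi\in\mathcal V$.

**Theorem 3.** *Let $\Omega$ be a straight pipe, $d\in\{2,3\}$, and $\nu>0$. For every $N$, the set of forces admitting a steady solution with $\|u\|>N$ contains an open dense subset of $L^2(\Omega)^d$. Consequently, every force in a dense $G_\delta$ subset of $L^2(\Omega)^d$ admits an unbounded sequence of steady solutions.*

Thus steady solutions exist for generic large forces, and uniqueness fails for arbitrarily small ones.

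**What is not proved.** I do not prove blow-up without forcing, or with $h=0$ and $f\in C^\infty$ simultaneously. Planar domains with a single flat outlet are not covered. In three dimensions I do not exclude other weak solutions outside the Serrin class. Theorem 3 does not decide existence for every force, or uniqueness for $f=0$.

**The mechanism.** A parallel flow with profile $W(x)$, however fast, is a steady Euler flow and satisfies (2) with $h=0$. A transverse velocity $v$ amplifies it at the relative rate $\operatorname{div}_xv$, whatever the size of $W$. The errors caused by $v$ can be cancelled by a correction that is smaller by a factor $1/W$. If $W$ grows faster than every power of $(T-t)^{-1}$, the remaining errors vanish to infinite order at time $T$.

Defining the force as the residual of a singular approximate solution is the strategy of [6, 15]. The profile in Lemma 4 is modelled on the localized peaking regimes for the heat equation [16].

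## 2. Elementary identities

Write $u=(v,w)\in\mathbb R^{d-1}\times\mathbb R$, $e=(0,1)$, and $\mathcal N(u)=\partial_tu+u\cdot\nabla u-\nu\Delta u$. For fields $a,\zeta$ with values in $\mathbb R^{d-1}$ and a scalar $W=W(x,t)$, set

$$\mathcal Ea=\Big(a,\,-\int_0^y\operatorname{div}_xa\,dy'\Big),\qquad \Lambda_W\zeta=W^2\,(\partial_y\zeta,\,-\operatorname{div}_x\zeta).$$

The field $\mathcal Ea$ is divergence free. For $u'=\mathcal E(W\zeta)$ we have

$$W\partial_yu'+u'\cdot\nabla(We)=\big(W^2\partial_y\zeta,\ -W\operatorname{div}_x(W\zeta)+W\zeta\cdot\nabla_xW\big)=\Lambda_W\zeta .$$

This is the classical linearization about a shear flow, written in terms of the streamline slope $\zeta$. It gives

$$\mathcal N\big(We+\mathcal E(W\zeta)\big)=(\partial_tW-\nu\Delta W)e+\Lambda_W\zeta+\mathcal N\big(\mathcal E(W\zeta)\big). \tag{3}$$

If $u=We+\mathcal Ea$ and $p=-\nu\operatorname{div}_xa+\pi$, then

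$$\nu\partial_yu-pe=(\nu\partial_ya,\,-\pi). \tag{4}$$

Fix $\theta_1,\theta_2\in C_c^\infty((-1,1))$ with $\theta_1(s)=s$ and $\theta_2(s)=s^2/2$ near $0$. For $b=b(x,t)$ and $\ell=\ell(t)>0$ define the boundary correctors

$$Z_j[b,\ell]=\big(\theta_j'(y/\ell)\,b,\ -\ell\,\theta_j(y/\ell)\operatorname{div}_xb\big).$$

They are divergence free and supported in $|y|<\ell$. At $y=0$,

$$Z_1=(b,0),\qquad Z_2=0,\qquad \partial_yZ_2=(b/\ell,0). \tag{5}$$

Subtracting a corrector $z$ changes the force by

$$\mathcal N(u-z)-\mathcal N(u)=-\partial_tz+\nu\Delta z-u\cdot\nabla z-z\cdot\nabla u+z\cdot\nabla z. \tag{6}$$

## 3. Proof of Theorem 1

Translate so that $\{|x|\le R\}\subset D$ for some $R>0$. Put

$$k=d-1,\qquad \tau=T-t,\qquad m=m(\tau)=\exp(\tau^{-1/2}).$$

Fix $0<\tau_0<\min(T,1/2)$ with $m(\tau_0)>1/L$. We work on the set where $|x|\le2R$, $0\le y\le L$ and $0<\tau\le\tau_0$.

For a positive function $M(x,\tau)$, write $a\prec M$ if $a$ is smooth on this set and every space-time derivative, including order zero, satisfies

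$$|\partial^\mu a|\le C_\mu\tau^{-N_\mu}M$$

for some constants $C_\mu,N_\mu$. The relation is preserved by sums, derivatives and $\mathcal E$, and the weights multiply under products. We have $m^{\pm1}\prec m^{\pm1}$. If $a\prec1/m$, all derivatives of $a$ tend to zero uniformly as $\tau\to0$.

Define

$$\mathcal Ra(x)=x\int_0^1\lambda^{k-1}a(\lambda x)\,d\lambda .$$

Then $\operatorname{div}_x\mathcal Ra=a$. If $M$ is a nondecreasing function of $|x|$, then $a\prec M$ implies $\mathcal Ra\prec M$.

### Step 1. The jet

Let $G(x,\vartheta)=\vartheta^{-k/2}\exp(-|x|^2/(4\nu\vartheta))$, and set

$$W=1+\int_\tau^1m(\sigma)\,G(x,\sigma-\tau+\sigma^2)\,d\sigma,\qquad g=m(\tau)\,G(x,\tau^2).$$

Then $W\ge1$ is a nonincreasing function of $|x|$, and $\partial_tW-\nu\Delta W=g$.

**Lemma 4.** *We have*

$$W\ge c\,\tau^{2-k}\,m\,\exp\big(-|x|^2/(8\nu\tau^2)\big), \tag{7}$$

$$W\prec W,\qquad W^{-1}\prec W^{-1},\qquad W\prec m,\qquad gW^{-2}\prec 1/m .$$

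*For each $r>0$, $W$ and all its derivatives are bounded on $\{x\in\mathbb R^k:|x|\ge r\}\times(0,\tau_0]$.*

*Proof.* Put $\vartheta=\sigma-\tau+\sigma^2$, so that $\tau^2\le\vartheta\le2\sigma$.

For $\tau+\tau^2\le\sigma\le\tau+2\tau^2$ we have $2\tau^2\le\vartheta\le6\tau^2$ and $\tau^{-1/2}-\sigma^{-1/2}\le1$. Restricting the integral to this interval proves (7). Hence

$$g\le C\tau^{-2}W,\qquad gW^{-2}\le C\tau^{k-4}/m .$$

Also $W\le1+\tau^{-k}m$.

For bounded $x$ and $\vartheta\le2$, each derivative of $G$ is bounded by $C\vartheta^{-N}G$. Thus $g\prec g$, and each spatial derivative of $W$ is bounded by $C\tau^{-N}W$. The equation $\partial_tW=\nu\Delta W+g$ gives the same bound for time derivatives. So $W\prec W$. The chain rule gives $W^{-1}\prec W^{-1}$, and the other two relations follow from the pointwise bounds above.

For $|x|\ge r$, each derivative of $G$ is bounded by $C\exp(-r^2/(8\nu\vartheta))\le C\exp(-r^2/(16\nu\sigma))$. The product of this with $m(\sigma)$ is bounded. All derivatives of $g$ are bounded there too. Using the equation again for time derivatives proves the last assertion. ∎

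### Step 2. A transverse flow replaces the source

Set

$$\zeta^0=\mathcal R(gW^{-2}),\qquad u^0=\mathcal E(W\zeta^0),\qquad F=-\mathcal N(u^0)+\nu\nabla\operatorname{div}_x(W\zeta^0).$$

The field $\zeta^0$ is independent of $y$, and

$$\Lambda_W\zeta^0=-ge. \tag{8}$$

By Lemma 4, $\zeta^0\prec1/m$ and $u^0\prec W/m$. In particular $u^0\prec1$. Every term of $F$ contains a factor that is $\prec W/m$, and any other factor is $\prec1$. Therefore $F\prec W/m$.

### Step 3. The jet absorbs the error

**Lemma 5.** *There are $\zeta^1\prec1/(mW)$ and $\pi\prec W/m$ such that $\pi=0$ at $y=0,L$ and*

$$\Lambda_W\zeta^1+\nabla\pi=F\quad\text{for }|x|\le R. \tag{9}$$

*Proof.* Choose $\chi_1\in C_c^\infty(\{|x|<2R\})$ equal to $1$ for $|x|\le R$. In the slab $\mathbb R^k\times(0,L)$ we solve

$$\operatorname{div}(W^{-2}\nabla\pi)=\operatorname{div}(W^{-2}\chi_1F)$$

with zero boundary values. With $\pi=WP$ this becomes $HP=J$, where

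$$HP=-W\operatorname{div}\big(W^{-2}\nabla(WP)\big)=-\Delta P+c_WP,\qquad c_W=W\Delta(W^{-1}),$$

and $J=-W\operatorname{div}(W^{-2}\chi_1F)$. The function $J$ is supported in $|x|<2R$ and satisfies $J\prec1/m$. By Lemma 4, each derivative of $c_W$ is bounded on the whole slab by a power of $1/\tau$.

For fixed $\tau$, the operator $H$ is a bounded perturbation of the Dirichlet Laplacian, so it is self-adjoint on $H^2\cap H_0^1$. Since $W$ is independent of $y$,

$$(HP,P)=\int W^{-2}|\nabla(WP)|^2\ge\|\partial_yP\|^2\ge L^{-2}\|P\|^2 .$$

Hence $\|H^{-1}\|_{L^2\to L^2}\le L^2$, *uniformly in $\tau$*.

The solution $P=H^{-1}J$ depends smoothly on $\tau$, and

$$H\partial_\tau^jP=\partial_\tau^jJ-\sum_{i=1}^j\binom ji\partial_\tau^ic_W\,\partial_\tau^{j-i}P .$$

Use the $L^2$ bound together with the elliptic estimate $\|\phi\|_{H^{l+2}}\le C_l\|\Delta\phi\|_{H^l}$ for the Dirichlet problem in the slab. Induction on $j$, and for each $j$ on $l$, gives

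$$\|\partial_\tau^jP\|_{H^l}\le C_{j,l}\,\tau^{-N_{j,l}}/m .$$

By Sobolev embedding $P\prec1/m$, so $\pi\prec W/m$.

The field $\xi=(\xi',\xi_d)=W^{-2}(\chi_1F-\nabla\pi)$ is divergence free, and $\xi\prec1/(mW)$. Put

$$\zeta^1=\int_0^y\xi'\,dy'-\mathcal R\big(\xi_d|_{y=0}\big).$$

Then $\partial_y\zeta^1=\xi'$ and $-\operatorname{div}_x\zeta^1=\xi_d$, which gives (9). The weight $1/(mW)$ is nondecreasing in $|x|$, so $\zeta^1\prec1/(mW)$. ∎

In particular, $u^1=\mathcal E(W\zeta^1)\prec1/m$.

### Step 4. Proof of (a)

Choose a smooth $\chi(x,\tau)$ that equals $1$ when $|x|\le R/2$ and $\tau\le\tau_0/2$, and vanishes when $|x|\ge3R/4$ or $\tau\ge3\tau_0/4$. Define

$$a=\chi W(\zeta^0+\zeta^1),\qquad u=\chi We+\mathcal Ea,\qquad p=-\nu\operatorname{div}_xa+\chi\pi,\qquad f=\mathcal N(u)+\nabla p .$$

Extended by zero, these fields are smooth for $t<T$ and satisfy (1).

Where $|x|<R/2$ and $\tau<\tau_0/2$, equations (3), (8) and (9) give

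$$f=\mathcal N(u^1)+u^0\cdot\nabla u^1+u^1\cdot\nabla u^0-\nu\nabla\operatorname{div}_x(W\zeta^1).$$

The right side is $\prec1/m$. On the rest of the support, all derivatives of $W$ are bounded by Lemma 4, and hence so are all derivatives of $u$, $p$ and $f$. Thus every derivative of $f$ is bounded on $\overline\Omega\times[0,T)$. By Borel's lemma, $f$ extends smoothly to all $t\ge0$.

By (4), condition (2) holds with $h=\pm(\nu\chi W\partial_y\zeta^1,0)$ at the two ends. This is tangential and $\prec1/m$, so it extends smoothly by zero to $t\ge T$.

Finally, $u-\chi We\prec1$. Using (7) on $|x|\le\tau$, we obtain for small $\tau$

$$\|u\|\ge c\,\tau^{2-k/2}m-C\tau^{-N}\ge 2m^{1/2}.$$

### Step 5. Proof of (b)

Let $b=\partial_ya|_{y=0}$, so that $b\prec1/m$. Let $z$ be the sum of $Z_2[b/m,1/m]$ and the corresponding corrector at the other end, formed with $\partial_ya|_{y=L}$ and with $y-L$ in place of $y$. By (4) and (5), the pair $(u-z,p)$ satisfies (2) with $h=0$.

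Since $m\prec m$, and $m|y|\le1$ on the support of $\theta_2(my)$, we have

$$|\partial_y^i\partial_{x,t}^\mu z|\le C\tau^{-N}m^{i-2},$$

with $C,N$ depending on $i,\mu$. Also $u\prec m$.

Let $f^b$ be the extra force given by (6). These bounds show that each time derivative of $f^b$ is bounded by a power of $1/\tau$. Its spatial support has measure at most $C/m$. Thus, for every $j$ and every $q<\infty$,

$$\|\partial_t^jf^b\|_{L^q}\le C\tau^{-N_j}m^{-1/q}\longrightarrow0\qquad(\tau\to0).$$

Extended by zero, $f^b$ belongs to $C^\infty([0,\infty);L^q)$. Since $\|z\|\to0$, the field $u-z$ has the required growth.

To obtain zero flux in (a) and (b), choose $R$ so small that $D$ contains a second closed ball of radius $R$, centred at $x_0$ and disjoint from the first. Add the reflected solution $(v,-w,p)(x-x_0,L-y,t)$ and its data. The supports are disjoint, so the sum is a solution. For each summand the flux $\int w\,dx$ is independent of $y$, and the two fluxes cancel. ∎

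### Proof of the Corollary

Let $u$ be the solution from (b). Suppose $\tilde u$ is a weak solution in $L^r(0,T;L^4)$, where $r=8/(4-d)$. For $d=2$, Ladyzhenskaya's inequality shows that every weak solution lies in this space.

Fix $T'<T$ and put $z=\tilde u-u$. On $(0,T')$ we have $z\in L^2\mathcal V\cap L^4L^4$ and $\partial_tz\in L^2\mathcal V'+L^{4/3}L^{4/3}$. Mollification in time therefore justifies testing with $z$:

$$\tfrac12\tfrac d{dt}\|z\|^2+\nu\|\nabla z\|^2=-(z\cdot\nabla u,z)-(\tilde u\cdot\nabla z,z).$$

Since $\|z\|_{L^4}\le C\|z\|^{1-d/4}\|\nabla z\|^{d/4}$, Young's inequality bounds the right side by

$$\nu\|\nabla z\|^2+C\big(\|\nabla u\|_{L^\infty}+\|\tilde u\|_{L^4}^r\big)\|z\|^2 .$$

Gronwall's lemma gives $\tilde u=u$ on $(0,T')$, and hence on $(0,T)$. This contradicts $\tilde u\in L^\infty(0,T;L^2)$. ∎

## 4. Proof of Theorem 2

It suffices to find a solution in the half-space $y>0$ that has fixed compact spatial support, vanishes for $\tau=T-t\ge2$, and satisfies $\int\|f\|\,dt<\infty$ and $\|u\|\to\infty$. Indeed, the Navier–Stokes scaling $u\mapsto r^{-1}u(x/r,y/r,\tau/r^2)$ preserves (i)–(iii) and multiplies $\int\|f\|\,dt$ by $r^{1/2}$. For small $r$ the rescaled solution fits into $\Omega$ and vanishes at $t=0$.

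Fix the exponents

$$\kappa=0.72,\qquad \beta=0.4,\qquad \gamma=\kappa+\beta=1.12 .$$

### Step 1. An explicit concentrating jet

For $y\ge0$ and $\tau>0$ define $B(y,\tau)>0$ by

$$y=B^\beta-\tau B^{-\kappa}.$$

Put $B_0=B(0,\tau)=\tau^{1/\gamma}$ and $\lambda=\tau B^{-\gamma}\in(0,1]$. Then

$$B^\beta\ge\max(y,B_0^\beta),\qquad B_y=\frac{B^{1-\beta}}{\beta+\kappa\lambda},\qquad B_t=-B^{-\kappa}B_y. \tag{10}$$

By induction, $|\partial_y^j\partial_t^iB|\le CB^{1-\beta j-\gamma i}$.

Let $s=|x|^2$. Any smooth $\psi(s,y,t)$ vanishing at $s=0$ defines a smooth divergence-free field

$$u[\psi]=\big(-x\psi_y/(2s),\ \psi_s\big).$$

Take

$$\psi=\frac{(s+B)^{1-\kappa}-B^{1-\kappa}}{1-\kappa}.$$

This choice is suggested by Prandtl's transposition invariance of the boundary-layer equations. For $u[\psi]=(v,w)$ we have $w=(s+B)^{-\kappa}$ and $\psi_y=(w-B^{-\kappa})B_y$. Therefore

$$(\partial_t+u[\psi]\cdot\nabla)(s+B)=B_t-\psi_y+wB_y=0,$$

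and so

$$\partial_tw+u[\psi]\cdot\nabla w=0. \tag{11}$$

Choose a smooth $\chi(s,y,\tau)$ equal to $1$ when $\max(s,y,\tau)\le1$ and to $0$ when $\max(s,y,\tau)\ge2$. From now on let $U=(v,w)=u[\chi\psi]$. All estimates are on the set $s,y,\tau\le2$, where $B$ is bounded above.

### Step 2. Interior estimates

Put $X=x/\sqrt B$ and $\omega=(1+|X|^2)^{-1/2}$. We claim that

$$\begin{aligned}|\partial_x^\mu\partial_y^j\partial_t^iw|&\le CB^{-\kappa-|\mu|/2-\beta j-\gamma i}\,\omega,\\ |\partial_x^\mu\partial_y^j\partial_t^iv|&\le CB^{1/2-\gamma-|\mu|/2-\beta j-\gamma i}\,\omega,\end{aligned} \tag{12}$$

$$|\partial_tU+U\cdot\nabla U|\le CB^{1/2-2\gamma}\omega. \tag{13}$$

The $v$ component of (13) follows directly from (12). We check (12) and the $w$ component of (13) in three regions.

*Where $\max(s,y,\tau)<1$*, we have

$$w=B^{-\kappa}(1+|X|^2)^{-\kappa},\qquad v=B^{1/2-\gamma}\,\frac{X\,\big(1-(1+|X|^2)^{-\kappa}\big)}{2|X|^2(\beta+\kappa\lambda)} .$$

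Both have the form $B^a\Phi(X,\lambda)$, with $\Phi$ smooth and $|\partial_X^\mu\partial_\lambda^l\Phi|\le C(1+|X|)^{-1-|\mu|}$. By (10), the derivatives $\partial_x,\partial_y,\partial_t$ preserve this form and lower $a$ by $1/2,\beta,\gamma$ respectively. This proves (12). The $w$ component of (13) vanishes by (11).

*Where $y\ge1$ or $\tau\ge1$*, we have $B\ge1$ and $\omega\ge c$, and all derivatives are bounded.

*Where $1\le s\le2$*, we have $\omega\ge cB^{1/2}$. The $s$-derivatives of $\chi\psi$ are bounded. For $i+j\ge1$,

$$|\partial_s^l\partial_y^j\partial_t^i(\chi\psi)|\le CB^{1-\kappa-\beta j-\gamma i};$$

the exponent is negative because $\gamma>1$, so this also covers derivatives of the cutoff. This gives (12). It also gives $|w_t|\le CB^{1-\kappa-\gamma}$ and $|U\cdot\nabla w|\le CB^{1-\gamma}$. Both are at most $CB^{1-2\gamma}$, which proves (13).

Since $\beta<1/2$, (12) implies

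$$|\nabla^jU|\le CB^{-\kappa-j/2}\omega. \tag{14}$$

Put $\mathsf L=(1+|\log\tau|)^{1/2}$. Then $\int_{s\le2}\omega^2dx\le CB\mathsf L^2$. Integrating in $y$ with the first inequality in (10), we get

$$\|B^{-a}\omega\|\le C\mathsf L\,B_0^{0.7-a}\qquad\text{for }a>\tfrac{1+\beta}2=0.7 .$$

Take $a=2\gamma-\frac12=1.74$ and $a=\kappa+1=1.72$. Then

$$\|\partial_tU+U\cdot\nabla U\|+\|\nabla^2U\|\le C\mathsf L\,B_0^{-1.04}. \tag{15}$$

On the set $s\le B_0$, $0<y\le B_0^\beta$ we have $B^\beta\le2B_0^\beta$. For small $\tau$ this gives $w\ge cB_0^{-\kappa}$ there, and hence

$$\|U\|\ge cB_0^{0.7-\kappa}=cB_0^{-0.02}\longrightarrow\infty. \tag{16}$$

### Step 3. The boundary condition

Put $\delta=0$ in case (i) and $\delta=1$ in case (ii). These conditions read $\partial_yv+\delta\nabla_xw=0$ and $p=(1+\delta)\nu\partial_yw$ at $y=0$. In these two cases set

$$\ell=B_0^\kappa,\quad b=\ell\,(\partial_yv+\delta\nabla_xw)|_{y=0},\quad z=Z_2[b,\ell],\quad p=(1+\delta)\nu\partial_yw,\quad A=B_0^{-1/2}.$$

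For divergence-free fields, (iii) reads $v=0$ and $p=0$ at $y=0$. In this case set

$$\ell=B_0^{1/2},\quad b=v|_{y=0},\quad z=Z_1[b,\ell],\quad p=0,\quad A=B_0^{1/2-\gamma}.$$

By (5), $u=U-z$ and $p$ satisfy the required condition exactly. Let $f=\mathcal N(u)+\nabla p$.

It remains to estimate $f$ and $z$ for $\tau\le1$. In all cases $B_0^\kappa\le\ell\le B_0^{1/2}$ and $A\le B_0^{-\kappa}$. With $\omega_0=\omega|_{y=0}$, (12) gives

$$|\nabla^jz|\le CA\ell^{-j}\omega_0,\qquad |\partial_tz|\le CAB_0^{-\gamma}\omega_0 .$$

Each of $B_0^{-\gamma}$, $\ell^{-2}$ and $B_0^{-\kappa-1/2}$ is at most $B_0^{-\kappa}\ell^{-1}$. So (6) and (14) give

$$|\mathcal N(u)-\mathcal N(U)|\le CAB_0^{-\kappa}\ell^{-1}\,\omega_0\,\mathbf 1_{\{y<\ell\}} .$$

The $L^2$ norm of this is at most $C\mathsf LAB_0^{1/2-\kappa}\ell^{-1/2}$. This equals $C\mathsf LB_0^{-1.08}$ in cases (i) and (ii), and $C\mathsf LB_0^{-1.09}$ in case (iii). Together with (15), which also controls $\nabla p$, we obtain

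$$\|f\|\le CB_0^{-1.1}=C\tau^{-55/56}.$$

This is integrable in time. Finally, $\|z\|\le C\mathsf LA(\ell B_0)^{1/2}\to0$, so (16) gives $\|u\|\to\infty$. ∎

## 5. Proof of Theorem 3

In this section all fields are independent of time.

### Step 1. The profile

We construct $W\in C^\infty(\overline D)$ that is positive in $D$, zero on $\partial D$ and harmonic near $\partial D$, and that satisfies

$$I(W):=\int_DW^{-2}\Delta W=0 .$$

Take $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$ and $\eta\not\equiv0$. Solve $-\Delta W_0=\eta$ with zero boundary values. Then $W_0>0$ in $D$ and $I(W_0)<0$.

Let $W_j=W_0\,(1+\frac12\eta\sin jx_1)$. The identity $W^{-2}\Delta W=\operatorname{div}(W^{-2}\nabla W)+2W^{-3}|\nabla W|^2$ gives

$$I(W_j)-I(W_0)=2\int_{\operatorname{supp}\eta}\big(W_j^{-3}|\nabla W_j|^2-W_0^{-3}|\nabla W_0|^2\big)\longrightarrow+\infty\qquad(j\to\infty).$$

So for large $j$, some convex combination $W$ of $W_0$ and $W_j$ has $I(W)=0$.

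A function in $C_c^\infty(D)$ with zero mean is the divergence of a field in $C_c^\infty(D)$; see [8, §III.3], or take a primitive if $D$ is an interval. Choose $\zeta^0\in C_c^\infty(D)^{d-1}$ with $\operatorname{div}_x\zeta^0=-\nu W^{-2}\Delta W$. Then

$$\Lambda_W\zeta^0=\nu(\Delta W)\,e. \tag{17}$$

### Step 2. A density lemma

**Lemma 6.** *The fields $\Lambda_W\zeta+\nabla\pi$ are dense in $L^2(\Omega)^d$. Here $\zeta$ and $\pi$ range over smooth functions on $\overline\Omega$ such that $\zeta$ vanishes near $\Sigma$ and $\pi$ vanishes on $\Gamma$.*

*Proof.* Let $\phi=(\phi',\phi_d)\in L^2$ be orthogonal to all such fields. Put

$$\pi_*=-W^2\int_y^L\phi_d\,dy' .$$

Testing with $\zeta=\int_0^ya\,dy'$, where $a\in C_c^\infty(\Omega)^{d-1}$, gives $\nabla_x\pi_*=W^2\phi'$. Hence $\pi_*\in H^1$, $\nabla\pi_*=W^2\phi$, and $\pi_*=0$ at $y=L$.

Testing with $\zeta=\zeta(x)$ shows that $\pi_*(\cdot,0)$ is a constant $c$. The definition of $\pi_*$ gives $cW^{-2}\in L^2(D)$. Since $W\le C\operatorname{dist}(\cdot,\partial D)$, this forces $c=0$.

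Thus $\pi_*$ vanishes on $\Gamma$. Expanding in a sine series in $y$ and smoothing the coefficients shows that it is an $H^1$ limit of admissible functions $\pi$. Therefore $0=(\phi,\nabla\pi_*)=\int W^2|\phi|^2$, and $\phi=0$. ∎

### Step 3. Large solutions near any force

Fix $f_*\in L^2$ and $\varepsilon>0$, and put $u^0=\mathcal E(W\zeta^0)$. By Lemma 6, choose admissible $\zeta^1,\pi$ such that

$$f_\infty=\Lambda_W\zeta^1+\nabla\pi+\mathcal N(u^0)-\nu\nabla\operatorname{div}_x(W\zeta^0)$$

satisfies $\|f_\infty-f_*\|<\varepsilon$. For large $A$ set

$$a_A=W(\zeta^0+A^{-1}\zeta^1),\qquad u_A=AWe+\mathcal Ea_A,\qquad p_A=-\nu\operatorname{div}_xa_A+\pi .$$

Apply (3) with profile $AW$ and $\zeta=A^{-1}\zeta^0+A^{-2}\zeta^1$. By (17) the terms of order $A$ cancel. Hence, uniformly as $A\to\infty$,

$$\mathcal N(u_A)+\nabla p_A=\Lambda_W\zeta^1+\mathcal N(\mathcal Ea_A)+\nabla p_A\longrightarrow f_\infty .$$

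Subtract $Z_2[A^{-2}W\partial_y\zeta^1|_{y=0},A^{-1}]$ and the corresponding corrector at $y=L$. By (4) and (5), the result satisfies the do-nothing condition. It also vanishes on $\Sigma$. By (6), the change in the force is bounded uniformly in $A$ and is supported in a set of measure $O(1/A)$.

For large $A$ we therefore have a smooth steady solution $u$, with force $f$, such that $\|u\|>N$ and $\|f-f_*\|<\varepsilon$.

### Step 4. Openness

Define the smooth map $\Psi:\mathcal V\to\mathcal V'$ by

$$\langle\Psi(z),\phi\rangle=\nu(\nabla z,\nabla\phi)+(z\cdot\nabla z,\phi).$$

For real $s$ we have $\Psi'(su)=\Psi'(0)+sK$, where $Kz=u\cdot\nabla z+z\cdot\nabla u$. The operator $\Psi'(0)$ is an isomorphism. The operator $K$ is compact, because it maps $\mathcal V$ boundedly into $L^2$. So $\Psi'(su)$ is invertible for all $s$ outside a discrete set.

The field $su$ is a steady solution with force $f_s=sf+(s^2-s)\,u\cdot\nabla u$. Choose $s$ near $1$ such that $\Psi'(su)$ is invertible, $\|su\|>N$ and $\|f_s-f_*\|<\varepsilon$. By the inverse function theorem, every force in an $L^2$ neighbourhood of $f_s$ has a steady solution of norm greater than $N$.

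Since $f_*$ and $\varepsilon$ were arbitrary, this proves the first assertion. Intersecting over $N\in\mathbb N$ and applying Baire's theorem proves the second. ∎

## 6. Comparison with dynamic outflow conditions

Bothe, Kashiwabara and Köhne [2] replace $Sn=0$ by

$$\alpha(\partial_tu+V\partial_nu)+Sn=0,\qquad \alpha>0,\quad \alpha V+\nu>0. \tag{18}$$

**For $V=0$, the dynamic term rules out the small-force blow-up of Theorem 2.** Suppose $\Sigma$ has positive measure, and put $E=\|u\|^2+\alpha\|u\|_{L^2(\Gamma)}^2$. Korn's inequality and the trace embedding $H^1(\Omega)\subset L^4(\Gamma)$ give, for smooth solutions of (1) and (18),

$$\tfrac12E'+c\nu\|u\|_{H^1}^2\le\|f\|E^{1/2}+C\alpha^{-1/2}E^{1/2}\|u\|_{H^1}^2 .$$

By continuity, $E^{1/2}\le\int_0^T\|f\|\,dt$ whenever this integral is below a sufficiently small multiple of $\nu\sqrt\alpha$. Theorem 2(ii) shows that no positive threshold exists when $\alpha=0$.

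**The dynamic term does not rule out large-data blow-up.** The radial example of [13] adapts to (18). In a planar sector $r_1<r<r_2$ with perfect slip on the straight sides, take

$$u=\frac{Q(t)}r\,e_r,\qquad p=c(t)-Q'\log r-\frac{Q^2}{2r^2}.$$

For constant $V$, condition (18) requires $p=\pm\alpha Q'/r-(\alpha V+2\nu)Q/r^2$, with the plus sign on the outer arc. Eliminating $c(t)$ gives

$$\Big(\log\frac{r_2}{r_1}+\frac\alpha{r_1}+\frac\alpha{r_2}\Big)Q'=\Big(\frac1{r_1^2}-\frac1{r_2^2}\Big)\,Q\,\Big(\frac Q2-\alpha V-2\nu\Big).$$

The solution blows up in finite time whenever $Q(0)>2\alpha V+4\nu$.

## References

1. M. Beneš, P. Kučera, *Solutions to the Navier–Stokes equations with mixed boundary conditions in two-dimensional bounded domains*, Math. Nachr. 289 (2016); arXiv:1409.4666.
2. D. Bothe, T. Kashiwabara, M. Köhne, *Strong well-posedness for a class of dynamic outflow boundary conditions for incompressible Newtonian flows*, J. Evol. Equ. 17 (2017).
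3. D. Bothe, M. Köhne, J. Prüss, *On a class of energy preserving boundary conditions for incompressible Newtonian flows*, SIAM J. Math. Anal. 45 (2013).
4. M. Braack, P. B. Mucha, *Directional do-nothing condition for the Navier–Stokes equations*, J. Comput. Math. 32 (2014), 507–521.
5. C.-H. Bruneau, P. Fabrie, *New efficient boundary conditions for incompressible Navier–Stokes equations: a well-posedness result*, RAIRO Modél. Math. Anal. Numér. 30 (1996).
6. D. Córdoba, L. Martínez-Zoroa, *Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,1/2-\epsilon}\cap L^2$ force*, preprint, 2023.
7. A. Falocchi, A. L. Silvestre, G. Sperone, *On the evolutionary Navier–Stokes equations in distorted pipes under dynamic and energy-stable outflow boundary conditions*, arXiv:2608.08841.
8. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
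9. G. P. Galdi, R. Rannacher, A. M. Robertson, S. Turek, *Hemodynamical Flows*, Birkhäuser, 2008.
10. J. G. Heywood, R. Rannacher, S. Turek, *Artificial boundaries and flux and pressure conditions for the incompressible Navier–Stokes equations*, Int. J. Numer. Methods Fluids 22 (1996), 325–352.
11. S. Kračmar, J. Neustupa, *Modeling of the unsteady flow through a channel with an artificial outflow condition by the Navier–Stokes variational inequality*, Math. Nachr. 291 (2018).
12. P. Kučera, Z. Skalák, *Local solutions to the Navier–Stokes equations with mixed boundary conditions*, Acta Appl. Math. 54 (1998).
13. M. Lanzendörfer, J. Hron, *On multiple solutions to the steady flow of incompressible fluids subject to do-nothing or constant traction boundary conditions on artificial boundaries*, J. Math. Fluid Mech. 22 (2020); arXiv:1904.04898.
14. Z. Lei, X. Ren, *A simplified proof of finite-time blowup of Navier–Stokes with smooth forcing*, arXiv:2611.41379.
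15. OpenAI, *Finite time blowup for Navier–Stokes*, manuscript, September 2026.
16. A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov, A. P. Mikhailov, *Blow-up in Quasilinear Parabolic Equations*, de Gruyter, 1995.
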